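\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cB}{\overline{\mathcal{B}}}
\newcommand{\WOT}{{\rm WOT}}

\begin{document}

\title{Invariant dual pairs and fixed points of commutative groups
of $J$-unitary operators with compact corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We show that a commutative group of
$J$-unitary operators in a Krein space has an invariant maximal
non-negative subspace if the off-diagonal blocks of its elements are
compact. Moreover, each invariant dual pair of subspaces extends to
an invariant maximal one. This solves the extension problem of
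Phillips under the compactness condition of Krein. We use the
hyperbolic metric of the operator ball to construct almost fixed
points of the group, and then pass to a limit in the weak operator
topology. The result holds for nilpotent groups too, and in a
separable space it is enough to assume that the group is bounded
modulo compact operators. In the appendix we show that it fails for
solvable groups, and for nilpotent groups without a compactness
assumption.

\section{Introduction}

Let $H=H_1\oplus H_2$ be a complex Hilbert space, $P_1,P_2$ the
projections onto the summands, and $J=P_1-P_2$. The form
$[x,y]=(Jx,y)$ makes $H$ a {\it Krein space}. An invertible operator
$U$ preserving this form is called {\it $J$-unitary}. We say that an
operator $U=(U_{ij})_{i,j=1}^2$ has {\it compact corners} if $U_{12}$
and $U_{21}$ are compact, that is, if $JU-UJ$ is compact. The
$J$-unitary operators with this property form a group.

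A subspace is {\it non-negative}, {\it non-positive} or {\it neutral}
if $[x,x]\ge0$, $[x,x]\le 0$ or $[x,x]=0$, respectively, for all its
vectors. Following Phillips \cite{Ph}, we call $(L_+,L_-)$ a {\it
dual pair} if $L_+$ is a closed non-negative subspace, $L_-$ is a
closed non-positive subspace, and $[L_+,L_-]=0$. (We do not require
that $L_++L_-=H$.) The pair is {\it maximal} if $L_+$ is maximal
non-negative and $L_-$ is maximal non-positive.

The problem of Phillips asks whether a dual pair which is invariant
for a commutative group of $J$-unitary operators (or for a commutative
family of $J$-selfadjoint operators) extends to an invariant maximal
dual pair. Our aim is to solve it for operators with compact corners.
By $\|U\|_e$ we denote the distance from $U$ to the compact operators.

\begin{theorem}\label{main}
Let $G$ be a commutative or, more generally, a locally nilpotent group
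of $J$-unitary operators. Suppose that one of the following conditions
holds:

{\rm (a)} all operators in $G$ have compact corners;

{\rm (b)} $H$ is separable and $\sup_{U\in G}\|U\|_e<\infty$.

\noindent Then each $G$-invariant dual pair is contained in a
$G$-invariant maximal dual pair. In particular, $G$ has an invariant
maximal non-negative subspace.
\end{theorem}

\begin{remark}
For nilpotent groups the conditions {\rm (a)} and {\rm (b)} cannot
simply be omitted, and one cannot replace ``nilpotent'' by
``solvable''; see Section \ref{S:appendix}. We do not settle the
problem of Phillips for commutative groups which satisfy neither
{\rm (a)} nor {\rm (b)}.
\end{remark}

As consequences we obtain the same statement for commuting
$J$-selfadjoint operators with compact corners, and a common fixed
point theorem for commuting fractional-linear automorphisms of the
closed operator ball.
\medskip

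The theorem joins two classical results. Krein \cite{Kr} proved that a
single $J$-unitary operator with compact corners has an invariant
maximal non-negative subspace (see Langer \cite{La} for the
$J$-selfadjoint case). Naimark \cite{Na} found such a subspace for a
commutative group when one of the spaces $H_1,H_2$ is
finite-dimensional. Helton \cite{He} extended Naimark's theorem to
commutative groups containing a compact perturbation of an operator
$T_1\oplus T_2$, where $T_1$ and $T_2$ have disjoint spectra. Such
groups satisfy (a), because the map $X\mapsto T_1X-XT_2$ is invertible
both on bounded and on compact operators. Bounded commutative groups
were treated in \cite{Ph}, and further results can be found in
\cite[Chapter 3]{AI}. As far as we know, for a commutative group
satisfying only (a) even the existence of an invariant maximal
non-negative subspace has remained open; see the survey \cite{KST}.
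Krein's proof does not iterate: it relies on the Schauder--Tychonoff
theorem, and the set of fixed points it produces need not be convex.
\medskip

Our approach comes from the work of Ostrovskii, Shulman and Turowska
\cite{OST1,OST2}. They regard $J$-unitary operators as isometries of
the operator ball with its hyperbolic metric, and combine centers of
mass for this metric with compactness in the weak operator topology.
In their setting one of the spaces $H_1,H_2$ is finite-dimensional and
the orbits are bounded, so the fixed point lies inside the ball. We
have neither assumption. We use centers of mass of unbounded orbits to
get almost fixed points, and allow their weak limit to lie on the
boundary. This works if the norms of the operators grow
subexponentially. When they do not, we find a finite-dimensional
neutral invariant subspace and remove it, as in Naimark's proof.

\section{Dual pairs and the closed operator ball}

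We write $x=x_1\oplus x_2$ for $x\in H$. Let $\B$ be the open unit
ball of the space of operators from $H_1$ to $H_2$, and $\cB$ the
closed ball. The latter is compact in the weak operator topology
(\WOT). For $A\in\cB$ put
$$L_+(A)=\{u\oplus Au:u\in H_1\},\qquad
L_-(A)=\{A^*v\oplus v:v\in H_2\}.$$
We use the following standard facts (see \cite{Ph} and
\cite[Chapter 1]{AI}). The maximal non-negative subspaces are exactly
the subspaces $L_+(A)$, and $L_-(A)$ is the $J$-orthogonal complement
of $L_+(A)$. The maximal dual pairs are exactly the pairs
$(L_+(A),L_-(A))$. Each dual pair is contained in a maximal one. If
$H_1$ or $H_2$ is zero, there is only one maximal dual pair and nothing
has to be proved, so we disregard this case.

For a $J$-unitary operator $U$ we have $U^{-1}=JU^*J$. Hence $U$ and
$U^{-1}$ have the same norm and the same spectral radius $r(U)\ge1$.
The operator $U$ permutes maximal dual pairs:
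$UL_\pm(A)=L_\pm(w_U(A))$, where
$$w_U(A)=(U_{21}+U_{22}A)(U_{11}+U_{12}A)^{-1}.$$
So the pair defined by $A$ is invariant for $U$ if and only if $A$ is a
zero of the map
\begin{equation}\label{ric}
\Phi_U(A)=U_{21}+U_{22}A-AU_{11}-AU_{12}A
=(w_U(A)-A)(U_{11}+U_{12}A).
\end{equation}
The next lemma is the basic observation of \cite{Kr}.

\begin{lemma}\label{WOT}
If $U$ has compact corners, then $\Phi_U$ is \WOT-continuous on $\cB$.
\end{lemma}

\begin{proof}
Let $A_\lambda\to A$ in $(\cB,\WOT)$. Since $U_{12}$ is compact,
$U_{12}A_\lambda u\to U_{12}Au$ in norm for each $u\in H_1$. Hence
$A_\lambda U_{12}A_\lambda\to AU_{12}A$ in \WOT. The other terms of
\eqref{ric} are affine and \WOT-continuous.
\end{proof}

\section{The hyperbolic metric and centers of mass}

For a positive invertible operator $Q$ on $H$ put $Q^\sigma=JQ^{-1}J$.
The map $\sigma$ is an involution which reverses the order, and
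\begin{equation}\label{sigma}
(U^*QU)^\sigma=U^*Q^\sigma U\quad\text{for all $J$-unitary }U.
\end{equation}
Its fixed points can be identified with the points of $\B$.

\begin{lemma}\label{major}
There is a bijection $A\mapsto R_A$ from $\B$ onto the set of all
positive invertible operators $R$ with $R^\sigma=R$, such that
$R_{w_U(A)}=(U^{-1})^*R_AU^{-1}$ for all $J$-unitary $U$, and
\begin{align}
(R_Ax,x)-[x,x]&=2\|(1-AA^*)^{-1/2}(x_2-Ax_1)\|^2,\label{plus}\\
(R_Ax,x)+[x,x]&=2\|(1-A^*A)^{-1/2}(x_1-A^*x_2)\|^2.\label{minus}
\end{align}
In particular $R_A\ge\pm J$.
\end{lemma}

\begin{proof}
If $\|A\|<1$, then $H$ is the direct sum of $L_+(A)$ and $L_-(A)$. Let
$C_A$ be the involution equal to $\pm1$ on $L_\pm(A)$, and let
$R_A=JC_A$. Write $x=x_++x_-$, where $x_+=u\oplus Au$ and
$x_-=A^*v\oplus v$. Then
$$(R_Ax,x)=[x_+,x_+]-[x_-,x_-],\qquad [x,x]=[x_+,x_+]+[x_-,x_-].$$
So $R_A$ is positive and invertible, and $C_A^2=1$ means that
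$R_A^\sigma=R_A$. The equalities \eqref{plus} and \eqref{minus} follow
from
\begin{align*}
[x_-,x_-]&=-((1-AA^*)v,v),& x_2-Ax_1&=(1-AA^*)v,\\
[x_+,x_+]&=((1-A^*A)u,u),& x_1-A^*x_2&=(1-A^*A)u.
\end{align*}
The formula for $R_{w_U(A)}$ follows from $C_{w_U(A)}=UC_AU^{-1}$. The
map is injective since $C_A$ determines $A$.

Let now $R^\sigma=R$. Then $C=JR$ is an involution. On its eigenspaces
$M_\pm$ we have $Rx=\pm Jx$. Hence $[M_+,M_-]=0$, and
$\pm[x,x]\ge\delta\|x\|^2$ on $M_\pm$ for some $\delta>0$. The dual
pair $(M_+,M_-)$ is contained in some $(L_+(A),L_-(A))$, and it
coincides with it because $M_++M_-=H$. The inequality on $M_+$ gives
$\|A\|<1$. Thus $R=R_A$.
\end{proof}

For $A,B\in\B$ we put
$$\rho(A,B)=\tfrac12\log\min\{c>0: R_B\le cR_A\}.$$
Applying $\sigma$ we see that $\rho(A,B)=\rho(B,A)$, and by Lemma
\ref{major} all maps $w_U$ preserve $\rho$. One can check that
$\rho(0,A)=\tanh^{-1}\|A\|$, so $\rho$ is the hyperbolic
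(Carath\'eodory) metric used in \cite{OST1}; we will need only the
definition above.

\begin{lemma}\label{norm}
$2\|A-B\|^2\le e^{2\rho(A,B)}-1$ for all $A,B\in\B$.
\end{lemma}

\begin{proof}
Let $x=u\oplus Bu$. Then $(R_Bx,x)=[x,x]\le\|u\|^2$, and \eqref{plus}
gives
$$2\|(B-A)u\|^2\le(R_Ax,x)-[x,x]\le(e^{2\rho(A,B)}-1)[x,x].\qedhere$$
\end{proof}

Recall that the geometric mean of positive invertible operators is
$$P\#Q=P^{1/2}(P^{-1/2}QP^{-1/2})^{1/2}P^{1/2}.$$
It is symmetric and is monotone in each variable. It satisfies
$(P\#Q)^{-1}=P^{-1}\#Q^{-1}$ and $T^*(P\#Q)T=(T^*PT)\#(T^*QT)$ for each
invertible $T$ (see \cite{PW,KA}). Put
\begin{equation}\label{theta}
\Theta(Q)=Q\#Q^\sigma=Q^{1/2}\,|Q^{-1/2}JQ^{-1/2}|\,Q^{1/2}.
\end{equation}
These properties and \eqref{sigma} give, for all $J$-unitary $U$,
\begin{equation}\label{theta2}
\Theta(Q)^\sigma=\Theta(Q),\qquad \Theta(U^*QU)=U^*\Theta(Q)U.
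\end{equation}
This way of correcting a scalar product is familiar from the study of
bounded groups in \cite{Ph}.

Let $\{A_i\}$ be a countable family in $\B$, and let $p_i>0$ be weights
with $\sum p_i=1$ and $\sum p_i\|R_{A_i}\|<\infty$. The operator
$Q=\sum p_iR_{A_i}$ is positive and invertible. By Lemma \ref{major}
there is a unique $B\in\B$ with $R_B=\Theta(Q)$. We call $B$ the {\it
center of mass} of the weighted family.

\begin{lemma}\label{center}
Let $B$ be the center of mass of $\{A_i\}$ with weights $p_i$.

{\rm (i)} $R_B\le\sum p_iR_{A_i}$.

{\rm (ii)} The center of mass of $\{w_U(A_i)\}$ with the same weights
is $w_U(B)$.

{\rm (iii)} If $B'$ is the center of mass of $\{A_i\}$ with weights
$p_i'$, and $e^{-\varepsilon}p_i\le p_i'\le e^{\varepsilon}p_i$ for all
$i$, then $\rho(B,B')\le\varepsilon/2$.
\end{lemma}

\begin{proof}
Since $Q\ge\pm J$, the selfadjoint operator $Q^{-1/2}JQ^{-1/2}$ is a
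contraction, so (i) follows from \eqref{theta}. The statement (ii)
follows from \eqref{theta2} and Lemma \ref{major}. In (iii) the
operator $Q'=\sum p'_iR_{A_i}$ satisfies
$e^{-\varepsilon}Q\le Q'\le e^{\varepsilon}Q$. Hence
$(Q')^\sigma\le e^{\varepsilon}Q^\sigma$, and
$\Theta(Q')\le e^{\varepsilon}\Theta(Q)$ by monotonicity.
\end{proof}

\section{Almost fixed points}

In this section $G$ is a group of $J$-unitary operators generated by a
finite set $S=S^{-1}$, and $|U|$ is the word length of $U\in G$. No
compactness is needed in the first result. The use of exponentially
decreasing weights goes back to Rota \cite{Ro}.

\begin{proposition}\label{almost}
Suppose that
\begin{equation}\label{sum}
\sum_{U\in G}e^{-\varepsilon|U|}\|U\|^2<\infty
\quad\text{for all }\varepsilon>0,
\end{equation}
and let $(L_+,L_-)$ be a $G$-invariant dual pair. Then for each
$\varepsilon>0$ there is $B\in\B$ such that
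\begin{align}
\rho(w_V(B),B)&\le\varepsilon/2 &&(V\in S),\label{a1}\\
\|x_2-Bx_1\|&\le\varepsilon\|x\| &&(x\in L_+),\label{a2}\\
\|x_1-B^*x_2\|&\le\varepsilon\|x\| &&(x\in L_-).\label{a3}
\end{align}
\end{proposition}

\begin{proof}
Let $p(U)$ be the weights on $G$ which are proportional to
$e^{-\varepsilon|U|}$ and have sum $1$. Put
$m=\sum p(U)\|U\|^2<\infty$ and choose $t\in(0,1)$ with
$(1-t)m\le\varepsilon^2$. Take $A_0\in\cB$ such that
$L_\pm\subset L_\pm(A_0)$, and put $A=tA_0$.

Since $\|R_{w_U(A)}\|\le\|R_A\|\|U\|^2$, the orbit
$\{w_U(A)\}_{U\in G}$ with weights $p(U)$ has a center of mass $B$. By
Lemma \ref{center}(ii), $w_V(B)$ is the center of mass of the same
family with weights $p(V^{-1}U)$. For $V\in S$ the ratio
$p(V^{-1}U)/p(U)$ lies between $e^{-\varepsilon}$ and
$e^{\varepsilon}$. So \eqref{a1} follows from Lemma \ref{center}(iii).

If $y\in L_+$, then $y_2-Ay_1=(1-t)A_0y_1$, and by \eqref{plus}
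$$(R_Ay,y)-[y,y]\le\frac{2(1-t)^2}{1-t^2}\|y\|^2\le2(1-t)\|y\|^2.$$
Let $x\in L_+$. Applying this to $y=U^{-1}x\in L_+$ we get
$$(R_{w_U(A)}x,x)-[x,x]\le2(1-t)\|U\|^2\|x\|^2.$$
Now \eqref{plus} and Lemma \ref{center}(i) give
$$2\|x_2-Bx_1\|^2\le(R_Bx,x)-[x,x]\le2(1-t)m\|x\|^2
\le2\varepsilon^2\|x\|^2.$$
This is \eqref{a2}. The proof of \eqref{a3} is the same, with
\eqref{minus} in place of \eqref{plus}.
\end{proof}

To verify \eqref{sum} we use the generalized Berger--Wang formula of
Shulman and Turovskii \cite{ST} (see also Morris \cite{Mo}). It states
that, for a finite set $S$ of operators on a Hilbert space,
\begin{equation}\label{BW}
\lim_{n}\max_{T\in S^n}\|T\|^{1/n}=
\max\Big\{\lim_n\max_{T\in S^n}\|T\|_e^{1/n},\
\limsup_n\max_{T\in S^n}r(T)^{1/n}\Big\},
\end{equation}
where $S^n$ is the set of all products of $n$ elements of $S$.

Observe that if a $J$-unitary operator $U$ has compact corners, then
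$U^*U-1=JU^{-1}(JU-UJ)$ is compact. Since $U$ is invertible, it is
unitary modulo compact operators.

\begin{theorem}\label{radius}
Let $G$ be a finitely generated group of subexponential growth
consisting of $J$-unitary operators with compact corners. If $r(U)=1$
for all $U\in G$, then each $G$-invariant dual pair $(L_+,L_-)$ is
contained in a $G$-invariant maximal dual pair.
\end{theorem}

\begin{proof}
We have $\|U\|_e\le1$ for all $U\in G$. By \eqref{BW}, the numbers
$\max_{|U|=n}\|U\|$ grow subexponentially in $n$. (For a commutative
group this is immediate from the spectral radius formula for the
generators.) The number of elements of length $n$ also grows
subexponentially, so \eqref{sum} holds.

Let $B_n$ be given by Proposition \ref{almost} for $\varepsilon=1/n$,
and let $B\in\cB$ be a \WOT-cluster point of the sequence $\{B_n\}$. By
\eqref{a1}, Lemma \ref{norm} and \eqref{ric}, we have
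$\|\Phi_V(B_n)\|\to0$ for $V\in S$. Lemma \ref{WOT} gives
$\Phi_V(B)=0$. Therefore the pair $(L_+(B),L_-(B))$ is $G$-invariant.
By \eqref{a2} and \eqref{a3} it contains $(L_+,L_-)$.
\end{proof}

\section{The spectrum outside the unit disc}

Let $U$ be a $J$-unitary operator with compact corners. Its essential
spectrum lies on the unit circle. By the analytic Fredholm theorem, the
part of its spectrum in $\{|\lambda|>1\}$ consists of isolated
eigenvalues with Riesz projections of finite rank. If $r(U)>1$, we
denote by $\Pi(U)$ the Riesz projection corresponding to the finitely
many eigenvalues of modulus $r(U)$, and by $F(U)$ its range. Thus
$0<\dim F(U)<\infty$.

\begin{lemma}\label{neutral}
Let $r(U)>1$. Then $F(U)$ is neutral. If a closed subspace $L$ is
invariant for $U^{-1}$ and has no non-zero vectors with $[x,x]=0$, then
$[L,F(U)]=0$.
\end{lemma}

\begin{proof}
For $y\in F(U)$ we have $U^{-n}y\to0$, whence
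$[y,y]=[U^{-n}y,U^{-n}y]\to0$. So $F(U)$ is neutral, and the same is
true for $F(U^{-1})$.

The set of regular points of $U^{-1}$ in $\{|\lambda|>1\}$ is
connected. The resolvent of $U^{-1}$ preserves $L$ for large
$|\lambda|$, and hence, by analyticity, on this whole set. Therefore
$\Pi(U^{-1})L\subset L\cap F(U^{-1})=\{0\}$. Since $U^{-1}=JU^*J$, we
have $\Pi(U^{-1})=J\Pi(U)^*J$. Thus for $x\in L$ and $y\in F(U)$
$$[x,y]=[x,\Pi(U)y]=[\Pi(U^{-1})x,y]=0.\qedhere$$
\end{proof}

\begin{lemma}\label{nilp}
Let $G$ be a nilpotent group of $J$-unitary operators with compact
corners. If $U\in G$ and $r(U)>1$, then $F(U)$ is $G$-invariant.
\end{lemma}

\begin{proof}
We use induction on the nilpotency class $c$ of $G$. If $G$ is
commutative, its elements commute with $\Pi(U)$. Let $c\ge2$, and let
$G_1$ be the subgroup generated by $U$ and the commutator subgroup of
$G$. It is normal. It is commutative modulo the third term of the lower
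central series of $G$, so its class is less than $c$. By the induction
hypothesis, $F=F(U)$ is $G_1$-invariant. Hence
$$\varphi(T)=\log|\det(T|_F)|$$
is a homomorphism from $G_1$ to $\mathbb R$.

Fix $V\in G$ and put $T_0=U$, $T_{k+1}=VT_kV^{-1}T_k^{-1}$. Then
$T_k\in G_1$ and $T_c=1$. The sequences $a_k(n)=\varphi(V^nT_kV^{-n})$
satisfy
$$a_{k+1}(n)=a_k(n+1)-a_k(n),\qquad a_c(n)=0.$$
So $a_0(n)$ is a polynomial in $n$. It is bounded, because the moduli
of the eigenvalues of $V^nUV^{-n}$ lie between $1/r(U)$ and $r(U)$.
Thus it is constant, and
$$\varphi(VUV^{-1})=\varphi(U)=\dim F\cdot\log r(U).$$
It follows that all eigenvalues of $VUV^{-1}$ on $F$ have the largest
possible modulus $r(U)$. Hence $F\subset F(VUV^{-1})=VF$. Comparing
dimensions we get $VF=F$.
\end{proof}

\section{Fixed points}

We say that a $G$-invariant dual pair is {\it non-extendable} if it is
not contained in any other $G$-invariant dual pair. By Zorn's lemma
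each $G$-invariant dual pair is contained in a non-extendable one.

\begin{lemma}\label{fg}
Let $G$ be a finitely generated nilpotent group of $J$-unitary
operators with compact corners. Then each non-extendable $G$-invariant
dual pair $(L_+,L_-)$ is maximal.
\end{lemma}

\begin{proof}
Put $N=L_+\cap L_-$. This is a closed neutral invariant subspace. We
claim that it contains all vectors $x\in L_+\cup L_-$ with $[x,x]=0$.
Indeed, by the Cauchy--Schwarz inequality, such vectors in $L_+$ form
an invariant subspace $N_+$ with $[N_+,L_+]=0$. Then
$(L_+,\overline{L_-+N_+})$ is an invariant dual pair, whence
$N_+\subset L_-$. The same argument applies to $L_-$.

We pass to the quotient by $N$. The subspaces $N$ and $JN$ are
orthogonal. Let $H'=(N\oplus JN)^\perp$, and let $P$ be the orthogonal
projection onto $H'$. Then $P$ commutes with $J$, so $H'$ is a Krein
space. The $J$-orthogonal complement of $N$ equals $N\oplus H'$ and is
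$G$-invariant. Therefore
$$U\mapsto U'=PU|_{H'}$$
is a homomorphism of $G$ onto a group $G'$ of $J$-unitary operators on
$H'$. They have compact corners, since $JU'-U'J=P(JU-UJ)|_{H'}$.

A pair $(M_+,M_-)$ of subspaces of $H'$ is a $G'$-invariant dual pair
if and only if $(N\oplus M_+,N\oplus M_-)$ is a $G$-invariant dual
pair. We have $L_\pm=N\oplus L'_\pm$, where $L'_\pm=L_\pm\cap H'$. So
the pair $(L'_+,L'_-)$ is non-extendable for $G'$, and $L'_\pm$ have no
non-zero vectors with $[x,x]=0$.

Suppose that $r(U')>1$ for some $U'\in G'$. By Lemmas \ref{neutral} and
\ref{nilp}, the finite-dimensional subspace $F=F(U')$ is neutral,
$G'$-invariant and $J$-orthogonal to both $L'_+$ and $L'_-$. Then
$(L'_++F,L'_-+F)$ is a strictly larger $G'$-invariant dual pair, which
is impossible.

Thus $r(U')=1$ for all $U'\in G'$. A finitely generated nilpotent group
has polynomial growth \cite{Wo}. By Theorem \ref{radius}, the pair
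$(L'_+,L'_-)$ is maximal in $H'$, so $P_1L'_+=P_1H'$ and
$P_2L'_-=P_2H'$. Since $P_1JN=P_1N$, we obtain
$$P_1L_+=P_1N+P_1H'=P_1(N\oplus JN\oplus H')=H_1.$$
Similarly $P_2L_-=H_2$. Hence $(L_+,L_-)$ is maximal.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $(L_+,L_-)$ be a $G$-invariant dual pair. Suppose first that (a)
holds. For a finite set $S\subset G$ let $E_S$ be the set of all
$A\in\cB$ such that $L_\pm\subset L_\pm(A)$ and $\Phi_U(A)=0$ for all
$U\in S$. The inclusions mean that $x_2=Ax_1$ for $x\in L_+$ and
$x_1=A^*x_2$ for $x\in L_-$. By Lemma \ref{WOT}, the set $E_S$ is
\WOT-compact. It is non-empty by Lemma \ref{fg}, applied to the
subgroup generated by $S$. Since $E_S\cap E_{S'}=E_{S\cup S'}$, all
these sets have a common point $A$. The pair $(L_+(A),L_-(A))$ is the
required one.
\medskip

Suppose now that (b) holds. We may assume that $H$ is
infinite-dimensional. Bounded sets of operators on $H$ are separable in
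the strong operator topology. So $G$ has a countable subgroup which is
strongly dense in it, and this subgroup has the same closed invariant
subspaces. Thus we may assume that $G$ is countable. Being locally
nilpotent, it is amenable.

Let $\pi$ be the quotient map onto the Calkin algebra. We use a theorem
of Choi, Farah and Ozawa \cite{CFO}: a bounded representation of a
countable amenable group in the Calkin algebra of a separable space is
similar, in this algebra, to a unitary one. (They prove this for
countably degree-1 saturated $C^*$-algebras, and the Calkin algebra is
one of them by \cite{FH}.) It gives a positive invertible element $q$
with $\pi(U)^*q\pi(U)=q$ for all $U\in G$.

Lift $q$ to a positive invertible operator $Q$ and put $R=\Theta(Q)$.
By \eqref{theta}, the element $\pi(\Theta(Q))$ depends only on
$\pi(Q)$. So \eqref{theta2} shows that $U^*RU-R$ is compact for all
$U\in G$.

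The scalar product $(x,y)'=(Rx,y)$ is equivalent to the original one.
Put $J'=JR$. Since $R^\sigma=R$, we have $(J')^2=1$ and
$[x,y]=(J'x,y)'$. Thus $J'$ is a selfadjoint involution for the new
scalar product, and it defines the same indefinite form. Finally,
$$U^{-1}J'U-J'=J(U^*RU-R)$$
is compact. So $G$ satisfies (a) with respect to $J'$. It remains to
note that the notion of a maximal dual pair depends only on the form
and the topology of $H$.
\end{proof}

\section{$J$-selfadjoint operators and commuting automorphisms}

A bounded operator $T$ is {\it $J$-selfadjoint} if $[Tx,y]=[x,Ty]$ for
all $x,y\in H$.

\begin{corollary}
Let $\mathcal F$ be a commutative family of $J$-selfadjoint operators
with compact corners. Then each $\mathcal F$-invariant dual pair is
contained in an $\mathcal F$-invariant maximal dual pair.
\end{corollary}

\begin{proof}
The operators $e^{itT}$, where $T\in\mathcal F$ and $t\in\mathbb R$,
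are $J$-unitary and have compact corners. They generate a commutative
group with the same closed invariant subspaces as $\mathcal F$. Apply
Theorem \ref{main}.
\end{proof}

The maps $w_U$ are biholomorphic automorphisms of $\B$. They can
commute even if the operators do not, and here the nilpotent case of
the theorem is needed.

\begin{corollary}\label{auto}
Let $\mathcal F$ be a family of $J$-unitary operators with compact
corners. If the maps $w_U$, $U\in\mathcal F$, commute, then they have a
common fixed point in $\cB$.
\end{corollary}

\begin{proof}
If $w_T$ is the identity map, then the constant, linear and quadratic
terms of $\Phi_T(A)$ vanish separately for all $A$. This gives
$T_{21}=0$, $T_{22}A=AT_{11}$ and $AT_{12}A=0$, so $T$ is scalar.
Therefore the commutators of elements of $\mathcal F$ are scalar, and
$\mathcal F$ generates a nilpotent group of class at most two. Apply
Theorem \ref{main}.
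\end{proof}

\section{Appendix: Two examples}\label{S:appendix}

For $b\in\mathbb R$ put
$$D_b=\begin{pmatrix}\cosh b&\sinh b\\ \sinh b&\cosh b\end{pmatrix}.$$
Let first $H_1=H_2=\mathbb C$. The $J$-unitary operators $J$ and $D_1$
generate an infinite dihedral group, which is solvable. The only fixed
point of $w_J$ in the closed disc is $0$, and $w_{D_1}$ moves it. So
this group has no invariant maximal non-negative subspace.

The second example shows that Theorem \ref{main} and Corollary
\ref{auto} become false if the compactness assumptions are omitted. It
is modeled on Stach\'o's discovery \cite{St} that automorphisms of the
closed unit ball of a non-atomic $L^\infty$-space can fail to have
fixed points.

\begin{proposition}
There are $J$-unitary operators $U,V$ such that $VU=\lambda UV$ for a
scalar $\lambda$, and $U,V$ have no common invariant maximal
non-negative subspace.
\end{proposition}

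\begin{proof}
Let $\mathbb T=\mathbb R/\mathbb Z$ and let $\alpha$ be irrational. We
first show that for some real continuous function $b$ on $\mathbb T$
the equation
\begin{equation}\label{coh}
h(t+\alpha)=b(t)-h(t)
\end{equation}
has no finite measurable solution. A solution is unique if it exists,
because the rotation by $2\alpha$ is ergodic. If it existed for each
$b$, then by the closed graph theorem the map $b\mapsto h$ would be
continuous from the uniform norm to convergence in measure. Take
positive integers $k_n$ with $k_n\alpha\to1/2$ modulo $1$. The
functions $h_n(t)=\cos2\pi k_nt$ do not tend to zero in measure, while
$h_n(t+\alpha)+h_n(t)\to0$ uniformly. This is a contradiction.

Fix such a function $b$ and let $H_1=H_2=L^2(\mathbb T)$. For
$f\in H=L^2(\mathbb T,\mathbb C^2)$ put
$$(Vf)(t)=e^{2\pi it}f(t),\qquad (Uf)(t+\alpha)=D_{b(t)}Jf(t).$$
These operators are $J$-unitary, and $VU=e^{2\pi i\alpha}UV$.

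Suppose that $L_+(A)$ is invariant for both of them. Invariance for $V$
means that $A$ commutes with multiplication by $e^{2\pi it}$. So $A$ is
multiplication by a measurable function $a$ with $|a|\le1$. Invariance
for $U$ gives
$$a(t+\alpha)=\frac{\sinh b(t)-a(t)\cosh b(t)}{\cosh b(t)-a(t)\sinh b(t)}.$$
Hence the function $h=\frac12\log\left|\frac{1+a}{1-a}\right|$, with
values in $[-\infty,\infty]$, satisfies \eqref{coh}. The sets
$\{h=\infty\}$ and $\{h=-\infty\}$ are disjoint and are interchanged by
the rotation by $\alpha$. So they have equal measures and are invariant
for the rotation by $2\alpha$. Therefore both are null sets, and $h$ is
finite almost everywhere. This contradicts the choice of $b$.
\end{proof}

\end{document}
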